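\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\og}{\overline g}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\gl}{\mathrm{gl}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[The theta relation and the noncommutative KdV hierarchy]{The theta relation and the noncommutative KdV hierarchy: a short proof of a theorem of Buryak and Rossi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buryak and Rossi that identifies the double ramification hierarchy of the partial cohomological field theory $\exp(\mu^2\Theta)$ with the KdV hierarchy on a Moyal torus. The geometric part rests on Hain's formula, the relation $\lambda_g\Theta^{g+1}=0$ and the first derivative of this relation. They imply that the flows commute, that the quadratic double ramification integrals depend only on a determinant, and that the generating series of these integrals obeys the addition law of the sine. This determines the first flow. The higher flows are then identified by inspecting one coefficient of a commutator.
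\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The starting point of this paper is that Hain's theta class $\Theta$ is a quadratic form in the ramification data, so the relation $\lambda_g\Theta^{g+1}=0$ on the moduli space of stable curves can be differentiated. One derivative turns out to be enough to compute the double ramification (DR) hierarchy \cite{Bur15,BDGR18} of the partial cohomological field theory (CohFT) $\exp(\mu^2\Theta)$.\\

In \cite{BR21} Buryak and Rossi proved that this hierarchy, written in two space variables, is the noncommutative KdV hierarchy. Their theorem was later applied to Pixton's class \cite{BR22,BR23} and to refined tropical curve counting \cite{KSU23}. Its proof has three ingredients. The integrals of $\lambda_g$ against two DR cycles on $\oM_{g,3}$ are computed with the formula of \cite{BSSZ15} for a psi class on a DR cycle. The commutativity of the flows is taken from \cite{Bur15}, where it comes from the geometry of rubber maps. Finally, a uniqueness lemma is proved by a Fourier transform and three nested choices of leading terms of partially symmetric polynomials.\\

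We keep the plan of \cite{BR21}, which is to find the first flow and then prove uniqueness, and replace all three ingredients. In Section~\ref{section:quadratic} the differentiated theta relation gives a bilinear identity between intersection numbers. One instance of it is the addition law of the sine, and this evaluates the quadratic integrals in all genera. In Section~\ref{section:DR} the same identity gives the commutativity of the flows. In Section~\ref{section:ncKdV} we prove the main theorem, where uniqueness follows by looking at the highest power of $u_x$. The geometric facts that we quote are listed in \eqref{eq:Hain}--\eqref{eq:glue}. All of them are earlier results that serve as background in \cite{BR21} as well. No theorem of \cite{BSSZ15}, \cite{Bur15} or \cite{BR21} is assumed.\\

Several of the ideas have precedents. Tautological relations were extracted from the coefficients of $\Theta^{g+1}$ in \cite{CGJZ18}. The invariance of a product of two DR cycles under row operations, over curves of compact type, is known; see \cite{HPS19}. Relation \eqref{eq:boundary} below is $\lambda_g$ times a relation of \cite{BSSZ15}, and the passage from it to commutativity is Buryak's \cite{Bur15}. Bousseau \cite{Bou19} determined the closely related sine vertex of the logarithmic Gromov--Witten theory of toric surfaces from a consistency relation, which he obtained by degeneration. In one space variable the uniqueness statement is well known, see \cite{LZ06}, and other ways of reconstructing a hierarchy from one flow are given in \cite{BG16,BR23}.

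\section{The theta relation and the quadratic integrals}\label{section:quadratic}

Let $2g-2+n>0$ and $[n]:=\{1,\ldots,n\}$. Throughout, $A=(a_1,\ldots,a_n)$, $B$ and $C$ denote vectors whose entries sum to zero, and $a_J:=\sum_{j\in J}a_j$. On $\oM_{g,n}$ we have the psi classes $\psi_j$, the top Chern class $\lambda_g$ of the Hodge bundle and, for integral $A$, the double ramification cycle $\DR_g(A)$. Let $\delta_h^J=\delta_{g-h}^{J^c}$ be the class of the boundary divisor where a node cuts off a curve of genus $h$ carrying the markings $J$; it is zero if either side is unstable. Hain's class is
\begin{equation}\label{eq:Theta}
\Theta(A):=\frac12\sum_{j=1}^n a_j^2\psi_j-\frac14\sum_{h=0}^g\sum_{J\subset[n]}a_J^2\delta_h^J\in H^2(\oM_{g,n},\mbC).
\end{equation}

Over curves of compact type, the identities $\DR_g(A)=\Theta(A)^g/g!$ and $\Theta(A)^{g+1}=0$ hold in the rational Chow ring \cite{Hai13,GZ14,JPPZ17,CJ18}. The class $\lambda_g$ vanishes on the complement of this locus \cite{FP00}. Hence
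\begin{align}
&\lambda_g\DR_g(A)=\frac{1}{g!}\lambda_g\Theta(A)^g,\label{eq:Hain}\\
&\lambda_g\Theta(A)^{g+1}=0.\label{eq:vanishing}
\end{align}
If $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ forgets the first marking, we have the standard formulas
\begin{equation}\label{eq:forget}
\pi^*\Theta(A)=\Theta(0,A),\qquad \pi^*\lambda_g=\lambda_g,\qquad \pi_*\psi_1=2g-2+n,\qquad \int_{\oM_{1,1}}\lambda_1=\frac1{24}.
\end{equation}
For the gluing map $\gl$ onto $\delta_h^J$, with classes pulled back from the two factors,
\begin{equation}\label{eq:glue}
\gl^*\Theta(A)=\Theta\big((a_j)_{j\in J},-a_J\big)+\Theta\big((a_j)_{j\notin J},a_J\big),\qquad \gl^*\lambda_g=\lambda_h\lambda_{g-h}.
\end{equation}
The two pullback formulas for $\Theta$ are read off from \eqref{eq:Theta}; in \eqref{eq:glue} the psi classes at the node come from the normal bundle. By \eqref{eq:vanishing}, only one term survives in the binomial expansion of $\gl^*(\lambda_g\Theta(A)^g)$. So $\gl^*(\lambda_g\DR_g(A))$ is the product of the corresponding classes $\lambda_h\DR_h$ and $\lambda_{g-h}\DR_{g-h}$.\\

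Formula \eqref{eq:Theta} makes sense for complex $A$, and the polynomial identity \eqref{eq:vanishing} remains true. We have $\Theta(B+tC)=\Theta(B)+t\,\Theta'(B,C)+t^2\Theta(C)$, with the symmetric bilinear form
$$
\Theta'(B,C):=\sum_{j=1}^n b_jc_j\psi_j-\frac12\sum_{h=0}^g\sum_{J\subset[n]}b_Jc_J\delta_h^J.
$$
Differentiating \eqref{eq:vanishing} at $B$ in the direction $C$ gives
\begin{equation}\label{eq:key}
\lambda_g\,\Theta(B)^g\,\Theta'(B,C)=0.
\end{equation}

For $\alpha\in\mbZ$, $d\ge0$, $n\ge1$ and $v_j=(a_j,b_j)\in\mbZ^2$, consider the formal series in $\eps$ and $\mu$
\begin{multline}\label{eq:F}
F_{\alpha,d}(v_1,\ldots,v_n):=\\
\sum_{g\ge0}(-\eps^2)^g\int_{\oM_{g,n+2}}\lambda_g\psi_1^d\,e^{\mu^2\Theta(\alpha,a_1,\ldots,a_n,-\alpha-a_{[n]})}\,\DR_g(0,b_1,\ldots,b_n,-b_{[n]}).
\end{multline}
It is symmetric in the $v_j$, and we write $v_I$ for the list $(v_j)_{j\in I}$. For dimension reasons, only the power $\Theta^{g+n-1-d}$ in the exponential contributes. Thus \eqref{eq:vanishing} implies
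\begin{equation}\label{eq:support}
F_{\alpha,d}(v_1,\ldots,v_n)=0\qquad\text{for }n>d+1.
\end{equation}

\begin{lemma}\label{lemma:bilinear}
If $v_1+\cdots+v_n=(-\alpha_1-\alpha_2,0)$, then for all $d_1,d_2\ge0$
$$
\sum_{\substack{I\sqcup J=[n]\\ I,J\ne\emptyset}}b_I\,F_{\alpha_1,d_1}(v_I)\,F_{\alpha_2,d_2}(v_J)=0.
$$
\end{lemma}
\begin{proof}
Label the markings of $\oM_{g,n+2}$ by $\bullet,\circ,1,\ldots,n$. Take $B=(0,0,b_1,\ldots,b_n)$ and $C=(1,-1,0,\ldots,0)$. These vectors have disjoint supports, so $\Theta'(B,C)$ contains no psi classes. The only divisors in it are those separating $\bullet$ from $\circ$, and \eqref{eq:key} reads
\begin{equation}\label{eq:boundary}
\lambda_g\DR_g(B)\sum_{h=0}^g\sum_{I\subset[n]}b_I\,\delta_h^{I\cup\{\bullet\}}=0.
\end{equation}
The terms $I=\emptyset$ and $I=[n]$ have $b_I=0$. Multiply by $(-\eps^2)^g\psi_\bullet^{d_1}\psi_\circ^{d_2}e^{\mu^2\Theta(\alpha_1,\alpha_2,a_1,\ldots,a_n)}$ and integrate. By \eqref{eq:glue}, the integral over $\delta_h^{I\cup\{\bullet\}}$ is the genus $h$ term of $F_{\alpha_1,d_1}(v_I)$ times the genus $g-h$ term of $F_{\alpha_2,d_2}(v_J)$. Summing over $g$ gives the claim.
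\end{proof}

We can now recover \cite[Theorem~2.1]{BR21}. Put $v_1\wedge v_2:=a_1b_2-a_2b_1$.

\begin{theorem}\label{theorem:quadratic}
For all $g\ge0$ and $a_1,a_2,b_1,b_2\in\mbZ$,
$$
\int_{\oM_{g,3}}\lambda_g\DR_g(a_1,a_2,-a_1-a_2)\DR_g(b_1,b_2,-b_1-b_2)=\frac{(a_1b_2-a_2b_1)^{2g}}{2^{2g}(2g+1)!}.
$$
\end{theorem}
\begin{proof}
{\it Step 1: reduction to a determinant}. The integral equals $(g!)^{-2}\int\lambda_g\Theta(A)^g\Theta(B)^g$. This is a polynomial in the matrix $\left(\begin{smallmatrix}a_1&a_2\\b_1&b_2\end{smallmatrix}\right)$, homogeneous of degree $2g$ in each row. By \eqref{eq:vanishing} and \eqref{eq:key}, the class $\lambda_g\Theta(B)^g$ annihilates
$$
\Theta(A+tB)-\Theta(A)=t\,\Theta'(B,A)+t^2\Theta(B),\qquad t\in\mbC.
$$
The same holds with $A$ and $B$ exchanged. So the polynomial does not change when a multiple of one row is added to the other. Such operations bring any invertible matrix to $\mathrm{diag}(v_1\wedge v_2,1)$. Hence the polynomial is $\gamma_g\,(v_1\wedge v_2)^{2g}$, where $\gamma_g$ is its value at the identity matrix.\\

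Clearly $\gamma_0=1$. Let $\pi\colon\oM_{1,3}\to\oM_{1,2}$ forget the first marking. Then $\Theta(0,1,-1)=\pi^*\Theta(1,-1)$, while $\Theta(1,0,-1)=\frac12\big(\psi_1+\psi_3-\delta_0^{\{1,2\}}-\delta_0^{\{2,3\}}\big)$ has degree $\frac12(2+1-1-0)=1$ on the fibers of $\pi$. Therefore
\begin{equation}\label{eq:genus one}
\gamma_1=\int_{\oM_{1,2}}\lambda_1\Theta(1,-1)=\int_{\oM_{1,2}}\lambda_1\frac{\psi_1+\psi_2}{2}=\frac1{24}.
\end{equation}

{\it Step 2: the addition law}. Let $S(z):=\sum_{g\ge0}(-\eps^2\mu^2)^g\gamma_g z^{2g+1}$. In $F_{1,0}(v_1)$ and $F_{0,1}(v_1,v_2)$ the exponential contributes $\mu^{2g}\Theta^g/g!$, which by \eqref{eq:Hain} can be replaced by $\mu^{2g}\DR_g$. So Step~1 gives
\begin{equation}\label{eq:F and S}
b_1F_{1,0}(v_1)=S(b_1),\qquad F_{0,1}(v_1,v_2)=S'(v_1\wedge v_2),
\end{equation}
where the derivative accounts for the factor $\pi_*\psi_1=2g+1$. Apply Lemma~\ref{lemma:bilinear} with $(\alpha_1,d_1)=(1,0)$, $(\alpha_2,d_2)=(0,1)$ and
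$$
v_1=(0,z_1),\qquad v_2=(0,z_2),\qquad v_3=(-1,-z_1-z_2).
$$
By \eqref{eq:support}, only the three terms with $|I|=1$ remain. Since $v_2\wedge v_3=z_2$, $v_1\wedge v_3=z_1$ and $v_1\wedge v_2=0$, and since $S$ is odd with $S'(0)=1$, we obtain
$$
S(z_1+z_2)=S(z_1)S'(z_2)+S'(z_1)S(z_2).
$$
This holds for all integers $z_1,z_2$, hence as a polynomial identity at each order in $\eps\mu$. Differentiating twice in $z_2$ at $z_2=0$ and using \eqref{eq:genus one}, we get $S''=S'''(0)\,S=-\frac{\eps^2\mu^2}{4}S$. Thus
\begin{equation}\label{eq:sine}
S(z)=\frac{2}{\eps\mu}\sin\frac{\eps\mu z}{2},
\end{equation}
that is, $\gamma_g=\frac{1}{2^{2g}(2g+1)!}$.
\end{proof}

\section{The partial CohFT of the theta class and its DR hierarchy}\label{section:DR}

We recall the hierarchy defined in \cite[Section~3]{BR21}. Take a vector space with basis $e_a$, $a\in\mbZ$, unit $e_0$ and metric $\eta_{ab}=\delta_{a+b,0}$. Set $c_{g,n}(\otimes_j e_{a_j}):=\exp(\mu^2\Theta(a_1,\ldots,a_n))$ if $\sum a_j=0$, and zero otherwise. Formulas \eqref{eq:forget} and \eqref{eq:glue} say that these classes form a partial CohFT. Its DR Hamiltonians associated with the unit are the following series in variables $p_v$, $v=(a,b)\in\mbZ^2$:
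$$
\og_d:=\sum_{\substack{g\ge0,\ n\ge1\\2g-1+n>0}}\frac{(-\eps^2)^g}{n!}\sum_{v_1+\cdots+v_n=0}\left(\int_{\oM_{g,n+1}}\lambda_g\psi_1^d\,e^{\mu^2\Theta(0,a_1,\ldots,a_n)}\DR_g(0,b_1,\ldots,b_n)\right)\prod_{j=1}^np_{v_j}.
$$
The terms with $n=1$ vanish by \eqref{eq:Hain}. The Poisson bracket is
$$
\{f_1,f_2\}:=\sum_{v=(a,b)}ib\,\frac{\d f_1}{\d p_v}\frac{\d f_2}{\d p_{-v}},
$$
and the DR hierarchy consists of the flows $\frac{\d p_v}{\d t_d}=\{p_v,\og_d\}$. In each series that we bracket, all monomials have the same sum of indices, so every coefficient of a bracket is a finite sum. In terms of $u:=\sum_v p_ve^{i(ay+bx)}$, the hierarchy is
\begin{equation}\label{eq:DR}
\frac{\d u}{\d t_d}=\d_xP_d,\qquad P_d:=\frac{\delta\og_d}{\delta u}=\sum_{v=(a,b)}\frac{\d\og_d}{\d p_{-v}}e^{i(ay+bx)}.
\end{equation}
Comparing with \eqref{eq:F} and using \eqref{eq:support}, we find
\begin{equation}\label{eq:P}
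P_d=\sum_{n=1}^{d+1}\frac1{n!}\sum_{v_1,\ldots,v_n\in\mbZ^2}F_{0,d}(v_1,\ldots,v_n)\prod_{j=1}^np_{v_j}e^{i(a_jy+b_jx)}.
\end{equation}

Put $u_{k,l}:=\d_x^k\d_y^lu$ and $\cA:=\mbC[u_{*,*},\mu][[\eps]]$. We only need the grading by $x$-derivatives:
$$
\deg u_{k,l}=k,\qquad\deg\eps=-1,\qquad\deg\mu=0.
$$
The Fourier coefficients of $\prod_j u_{k_j,l_j}$ are given by the symmetrization of $\prod_j(ib_j)^{k_j}(ia_j)^{l_j}$. So an expression of the form \eqref{eq:P}, with coefficients that are symmetric polynomials in the $v_j$, is in a unique way a polynomial in the $u_{k,l}$. For $K\in\cA$, the flow $\frac{\d u}{\d t}=K$ is understood as the derivation $\sum_{k,l}(\d_x^k\d_y^lK)\frac{\d}{\d u_{k,l}}$ of $\cA$.

\begin{proposition}\label{proposition:DR}
Each $P_d$ is an element of $\cA$ of degree $0$, with $P_d|_{\eps=0}=\frac{u^{d+1}}{(d+1)!}$. The flows \eqref{eq:DR} commute.
\end{proposition}
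\begin{proof}
By \eqref{eq:Hain}, the coefficient of $\eps^{2g}$ in $F_{0,d}$ is a polynomial in $\mu$ and the $v_j$, homogeneous of degree $2g$ in the $b_j$. Hence $P_d\in\cA$ and $\deg P_d=0$. In genus $0$ we have $\Theta=0$ by \eqref{eq:vanishing}, and $\int_{\oM_{0,n+2}}\psi_1^d=\delta_{n,d+1}$. This gives $P_d|_{\eps=0}$. Finally,
$$
\{\og_{d_1},\og_{d_2}\}=-i\sum_{n\ge2}\frac1{n!}\sum_{v_1+\cdots+v_n=0}\Bigg(\sum_{\substack{I\sqcup J=[n]\\I,J\ne\emptyset}}b_I\,F_{0,d_1}(v_I)F_{0,d_2}(v_J)\Bigg)\prod_{j=1}^np_{v_j}
$$
vanishes by Lemma~\ref{lemma:bilinear}, so the flows commute by the Jacobi identity.
\end{proof}

\section{The Moyal product, the Lax equations and the main theorem}\label{section:ncKdV}

The Moyal product on $\cA$ is
\begin{equation}\label{eq:Moyal}
f_1*f_2:=f_1\exp\left(\frac{i\eps\mu}{2}\big(\overleftarrow{\d_x}\overrightarrow{\d_y}-\overleftarrow{\d_y}\overrightarrow{\d_x}\big)\right)f_2.
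\end{equation}
It is associative and graded, and it reduces to the ordinary product at $\eps=0$. Every flow commutes with $\d_x$ and $\d_y$, so it is a derivation of $*$. We work with pseudo-differential operators in $\d_x$ over $(\cA[\eps^{-1}],*)$. Let $L:=\d_x^2+U$, where $U:=2\eps^{-2}u$. The noncommutative KdV hierarchy \cite{DM00,Ham05} is
\begin{equation}\label{eq:ncKdV}
\frac{\d L}{\d t_d}=[(M_d)_+,L],\qquad M_d:=\frac{\eps^{2d}}{(2d+1)!!}L^{d+1/2},\qquad d\ge1.
\end{equation}

We need a few textbook properties of these equations, and include the reasons. The flows commute: from $\d_{t_m}M_d=[(M_m)_+,M_d]$ and $[M_m,M_d]=0$ one gets $\d_{t_m}(M_d)_+-\d_{t_d}(M_m)_+=[(M_m)_+,(M_d)_+]$, and hence $[\d_{t_m},\d_{t_d}]L=0$. Next, $[(M_d)_+,L]=[L,(M_d)_-]=2\d_x\res M_d$, where $\res$ is the coefficient of $\d_x^{-1}$. So \eqref{eq:ncKdV} means
$$
\frac{\d u}{\d t_d}=\d_xR_d,\qquad R_d:=\frac{\eps^{2d+2}}{(2d+1)!!}\res L^{d+1/2}.
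$$
By homogeneity, $\res L^{d+1/2}$ is a linear combination of products $\d_x^{k_1}U*\cdots*\d_x^{k_m}U$ with $\sum(k_j+2)=2d+2$. The product without derivatives has coefficient $\binom{d+1/2}{d+1}=\frac{(2d+1)!!}{2^{d+1}(d+1)!}$, as one sees by taking $U$ constant. Thus $R_d$ is a combination of the terms $\eps^{\sum k_j}u_{k_1,0}*\cdots*u_{k_m,0}$, and
\begin{equation}\label{eq:R}
R_d\in\cA,\qquad\deg R_d=0,\qquad R_d|_{\eps=0}=\frac{u^{d+1}}{(d+1)!}.
\end{equation}
For $d=1$ we have $\res L^{3/2}=\frac18(3\,U*U+U_{xx})$, so $R_1=\frac12u*u+\frac{\eps^2}{12}u_{xx}$.

\begin{theorem}[{\cite[Theorem~4.1]{BR21}}]\label{theorem:main}
For every $d\ge1$, the DR flow \eqref{eq:DR} equals the noncommutative KdV flow \eqref{eq:ncKdV}.
\end{theorem}
\begin{proof}
{\it Step 1: the first flow}. By \eqref{eq:P}, $P_1$ is the sum of a linear and a quadratic part. By \eqref{eq:Hain} and \eqref{eq:forget}, the linear part has coefficients
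$$
F_{0,1}(v_1)=\sum_{g\ge1}(-\eps^2)^g\,\frac{2g\,(\mu a_1)^{2g-2}\,b_1^{2g}}{(g-1)!\,g!}\int_{\oM_{g,2}}\lambda_g\Theta(1,-1)^{2g-1}=-\frac{\eps^2b_1^2}{12}.
$$
Here the terms with $g\ge2$ vanish by \eqref{eq:vanishing}, and the term $g=1$ is given by \eqref{eq:genus one}. So the linear part is $\frac{\eps^2}{12}u_{xx}$.\\

By \eqref{eq:F and S} and \eqref{eq:sine}, $F_{0,1}(v_1,v_2)=\cos\left(\frac{\eps\mu}2\,v_1\wedge v_2\right)$. On the other hand, the Moyal product of $e^{i(a_1y+b_1x)}$ and $e^{i(a_2y+b_2x)}$ is their ordinary product times $\exp\left(\frac{i\eps\mu}2\,v_1\wedge v_2\right)$. Symmetrizing this factor in $v_1,v_2$ gives the same cosine. So the quadratic part is $\frac12u*u$, and $P_1=R_1$.\\

{\it Step 2: the higher flows}. The flows defined by $\d_xP_d$ and $\d_xR_d$ both commute with the common first flow $\frac{\d u}{\d t_1}=uu_x+O(\eps)$, and so does their difference. Suppose that
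$$
\d_x(P_d-R_d)=\eps^mQ+O(\eps^{m+1}),\qquad 0\ne Q\in\mbC[u_{*,*},\mu].
$$
By Proposition~\ref{proposition:DR} and \eqref{eq:R}, we have $m\ge1$ and $\deg Q=m+1\ge2$. The coefficient of $\eps^m$ in the commutator shows that the flows defined by $Q$ and by $uu_x$ commute. The next lemma rules this out.

\begin{lemma}
Let $Q\in\mbC[u_{*,*},\mu]$ be nonzero and homogeneous of degree at least $2$. Then the flows $\frac{\d u}{\d t}=uu_x$ and $\frac{\d u}{\d\tau}=Q$ do not commute.
\end{lemma}
\begin{proof}
Consider the derivation $N:=\d_t-u\,\d_x$. Then $[\d_t,\d_\tau]u=\d_tQ-\d_x(uQ)=NQ-u_xQ$. By the Leibniz rule,
$$
Nu_{k,l}=\sum_{\substack{0\le r\le k,\ 0\le s\le l\\(r,s)\ne(0,0)}}\binom kr\binom ls u_{r,s}\,u_{k+1-r,l-s}.
$$
If one factor in a term of this sum is $u_x=u_{1,0}$, then the other is $u_{k,l}$. All coefficients are positive, and for $k\ge1$ the term $(r,s)=(1,0)$ has coefficient $k$. Therefore
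$$
Nu_{k,l}=w_{k,l}\,u_xu_{k,l}+(\text{terms not containing the variable }u_x),\qquad w_{k,l}\ge k.
$$
It follows that, for any monomial $X$, we have $NX=w(X)\,u_xX+\cdots$ with $w(X)\ge\deg X$, where the exponent of $u_x$ in the omitted terms is at most its exponent in $X$.\\

Choose a monomial $X$ of $Q$ in which the exponent of $u_x$ is maximal, and let $c\ne0$ be its coefficient. The coefficient of $u_xX$ in $NQ-u_xQ$ is $(w(X)-1)c$. It is nonzero, because $w(X)\ge\deg Q\ge2$.
\end{proof}

Hence $\d_xP_d=\d_xR_d$ for all $d\ge1$.
\end{proof}

\end{document}
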